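\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fso{\mathfrak{so}}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\G{{\rm G}_{2(2)}}
\newcommand\grO{{\rm O}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theo]{Remark}

\begin{document}
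\title{Indefinite symmetric spaces with exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We classify the simply-connected symmetric spaces with a parallel $G$-structure for each of the groups $\G$, $\Spin_0(4,3)$, ${\rm G}_2^\CC$ and $\Spin(7,\CC)$, without assuming indecomposability. This is deduced from a classification of all Ricci-flat symmetric spaces of signature $(4,3)$.
\end{abstract}

\section{Introduction}

Six exceptional groups occur as holonomy groups of irreducible pseudo-Riemannian manifolds that are not locally symmetric, see \cite{Br,BK}. They are the compact groups ${\rm G}_2$ and $\Spin(7)$ and the groups
$$\G\subset\SO(4,3),\quad \Spin_0(4,3)\subset\SO(4,4),\quad {\rm G}_2^\CC\subset\SO(7,7),\quad \Spin(7,\CC)\subset\SO(8,8).$$
A metric whose holonomy lies in one of them is Ricci-flat. For the compact groups this leaves only flat symmetric spaces. For the other four there are non-flat ones, and the holonomy of these is a proper subgroup that acts reducibly.

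By a parallel $G$-structure we mean a reduction of the orthonormal frame bundle to $G$ that is preserved by the Levi-Civita connection. Such a structure exists if and only if the holonomy group is contained in a conjugate of $G$. Symmetric spaces are always assumed to be simply-connected. Signature $(4,3)$ means four negative and three positive directions.

Kath \cite{K} classified the indecomposable symmetric spaces with a parallel $\G$-structure. Later work on $\G$ concerns the possible holonomy algebras \cite{FK} and left-invariant structures \cite{BFK}. Symmetric spaces without additional structure are classified for index one \cite{CW} and index two \cite{KO}, and there is a structure theory for hyper-K\"ahler symmetric spaces \cite{AC}. To our knowledge there has been no classification for $\Spin_0(4,3)$ or the two complex groups, nor for Ricci-flat symmetric spaces of index three.

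In this paper we solve the problem for all four groups. The result is Theorem~\ref{Tmain} in Section~\ref{Sfinal}. It extends the main theorem of \cite{K} in the following ways.
\begin{itemize}
\item In signature $(4,3)$ the hypothesis of a $\G$-structure is weakened to Ricci-flatness, and indecomposability is dropped. We obtain the plane waves, which depend on three parameters, one further family, and 28 single spaces.
\item The symmetric spaces with a parallel $\Spin_0(4,3)$-structure are the members of two families and 36 single spaces. There is a similar list for $\Spin(7,\CC)$.
\item There are exactly 13 symmetric spaces with a parallel $\G$-structure and exactly 7 with a parallel ${\rm G}_2^\CC$-structure. Five of the 13 are indecomposable. In particular, the real parameter in the list of \cite{K} can be removed, see Remark~\ref{RK}.
\end{itemize}
Every symmetric space with one of these four structures turns out to have abelian holonomy and a nilpotent transvection group. The holonomy is in fact abelian for every Ricci-flat symmetric space of dimension at most seven, and this bound is optimal.

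Instead of the quadratic extensions used in \cite{K,KO}, we work with the curvature tensor, which is invariant under the Lie algebra spanned by its values. A description of this kind was used for hyper-K\"ahler spaces in \cite{AC}. It is classical that the curvature tensors of $\Spin(7)$-manifolds form the same representation as the Weyl tensors in dimension seven. The invariance condition involves only the abstract Lie algebra $\fso(7)$, so all four problems reduce to one about Ricci-flat spaces of dimension seven. As in \cite{K}, solvability shows that the holonomy acts nilpotently, and as in \cite{FK} we then solve the Bianchi identity inside a parabolic subalgebra. The main work consists in solving the quadratic invariance equations (Section~\ref{Shol}) and in determining the orbits (Section~\ref{Sclass}).

\section{Curvature tensors in signature $(4,3)$}

Let $\KK\in\{\RR,\CC\}$ and let $T$ be a $\KK$-vector space with a non-degenerate symmetric bilinear form. Juxtaposition of vectors, or of elements of $\fso(T)$, denotes the symmetric product. We identify $\bigwedge^2T$ with $\fso(T)$, and $S^2T$ with the self-adjoint endomorphisms, by
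$$(x\wedge y)z=\la y,z\ra x-\la x,z\ra y,\qquad (xy)z=\tfrac12\big(\la y,z\ra x+\la x,z\ra y\big).$$
Every $R\in S^2\fso(T)$ can be written as $R=\sum R^{ij}X_iX_j$ with linearly independent $X_i$ and an invertible symmetric matrix $(R^{ij})$. The span $\fh=\fh_R$ of the $X_i$ is the {\it support} of $R$. We consider the conditions
\begin{itemize}
\item[(C1)] $\sum R^{ij}X_i\wedge X_j=0$ in $\bigwedge^4T$ (the Bianchi identity),
\item[(C2)] $\sum R^{ij}X_i\circ X_j=0$ (Ricci-flatness),
\item[(C3)] $X\cdot R=0$ for all $X\in\fh_R$.
\end{itemize}
Condition (C3) implies that $\fh_R$ is a subalgebra, and it holds whenever $\fh_R$ is abelian. For a Lie algebra $\fk$ acting faithfully and orthogonally on $T$, let $\cS(\fk,T)$ be the set of all $R\in S^2\fk$ that satisfy (C1) and (C3).

Let $V$ have the basis $e_0,e_1,e_2,e_3,f_1,f_2,f_3$, whose only non-zero products are $\la e_i,f_i\ra=1$ and $\la e_0,e_0\ra=-2$. For $\KK=\RR$ the signature is $(4,3)$. Our main object is
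$$\cS:=\{R\in S^2\fso(V)\mid R \text{ satisfies (C1), (C2), (C3)}\}.$$
We put
$$E=\Span\{e_1,e_2\},\quad F=\Span\{e_1,e_2,e_3\},\quad W=\Span\{e_3,e_0,f_3\},\quad \hat W=W\oplus\Span\{e_2,f_2\}.$$
The nilpotent elements of $\fso(V)$ that preserve the flag $\KK e_1\subset E\subset F$ form a Lie algebra $\fn$ with basis
$$\begin{array}{lll}
a=e_1\wedge e_2,& b=e_1\wedge e_3,& c=e_2\wedge e_3,\\
p=e_1\wedge e_0,& q=e_2\wedge e_0,& r=e_3\wedge e_0,\\
u=e_1\wedge f_2,& v=e_1\wedge f_3,& w=e_2\wedge f_3.
\end{array}$$
The non-zero brackets are
\begin{equation}\label{Ebr}
\begin{gathered}
{}[u,w]=v,\quad [w,r]=q,\quad [u,q]=[v,r]=p,\quad [q,r]=2c,\\
[u,c]=b,\quad [p,r]=2b,\quad [w,b]=[c,v]=a,\quad [p,q]=2a.
\end{gathered}
\end{equation}
A {\it diagonal} element of $\grO(V)$ multiplies $e_i$ by $t_i$ and $f_i$ by $t_i^{-1}$, where $t_0=\pm1$. It multiplies
\begin{equation}\label{Ewt}
a,\ b,\ c,\ p,\ q,\ v\quad\text{by}\quad t_1t_2,\ \ t_1t_3,\ \ t_2t_3,\ \ t_0t_1,\ \ t_0t_2,\ \ t_1/t_3 .
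\end{equation}

We write $R\in S^2\fn$ as $\sum R_{mn}\,mn$ with $R_{mn}=R_{nm}$, where $m$ and $n$ run through this basis. The elements $R_m:=\sum_nR_{mn}n$ span $\fh$. Let $X_m$ be the coefficient of $m$ in $X\in\fn$. By symmetry, the $R_m$ satisfy exactly the same linear relations as the functionals $X\mapsto X_m$ on $\fh$.

\begin{lm}\label{Llin}
A tensor $R\in S^2\fn$ satisfies {\rm (C1)} and {\rm (C2)} if and only if $R_r\in\Span\{a,b,c\}$, $R_{uw}=R_{uq}=R_{uc}=0$ and
$$R_{wp}=R_{vq},\quad R_{wb}=R_{vc}=R_{pq},\quad R_{qq}=R_{wc},\quad R_{pp}=R_{ua}+R_{vb},\quad R_{qb}=R_{ra}+R_{pc}.$$
\end{lm}
\begin{proof}
The non-zero wedge products of basis elements are $u\wedge w$, $u\wedge q$, $u\wedge r$, $u\wedge c$, $v\wedge r$, $w\wedge r$ and
$$w\wedge p=-v\wedge q,\qquad w\wedge b=-v\wedge c,\qquad r\wedge a=p\wedge c=-q\wedge b.$$
These nine forms are linearly independent. Among the monomials allowed by (C1), those that contribute to (C2) are
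$$p^2\mapsto2e_1^2,\quad ua,vb\mapsto-e_1^2,\quad q^2\mapsto2e_2^2,\quad wc\mapsto-e_2^2,\quad pq\mapsto2e_1e_2,\quad wb,vc\mapsto-e_1e_2,$$
and $pr$, $qr$, $r^2$, which give $2e_1e_3$, $2e_2e_3$, $2e_3^2$.
\end{proof}

Let ${\rm G}_2(\KK)\subset\SO(V)$ be the stabiliser of
$$e_0\wedge(e_1\wedge f_1-e_2\wedge f_2-e_3\wedge f_3)+2f_1\wedge e_2\wedge e_3+2e_1\wedge f_2\wedge f_3 ,$$
and let $\fg_2$ be its Lie algebra. This group is $\G$ for $\KK=\RR$ and ${\rm G}_2^\CC$ for $\KK=\CC$. Let $\Delta$ be the 8-dimensional spinor module of $\fso(V)$ with a fixed invariant form, which has signature $(4,4)$ for $\KK=\RR$. The groups $\Spin_0(4,3)$ and $\Spin(7,\CC)$ act on $\Delta$, and they act on $S^2\fso(V)$ through $\SO_0(4,3)$ and $\SO(7,\CC)$.

\begin{pr}\label{Ptri}
We have $\cS(\fg_2,V)=\cS\cap S^2\fg_2$ and $\cS(\fso(V),\Delta)=\cS$.
\end{pr}
\begin{proof}
We use two classical facts, which do not depend on the real form. Algebraic curvature tensors with values in $\fg_2$ or $\mathfrak{spin}(7)$ are Ricci-flat \cite{Bo}. Those with values in $\mathfrak{spin}(7)\subset\fso(8)$ form a module of dimension 168 \cite{A,S}. The first fact gives the first equation.

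The irreducible summands of $S^2\fso(V)$ have dimensions $1,27,35,168$. The last one is the space of Weyl tensors, defined by (C1) and (C2) with respect to $V$. By the second fact it is also the subspace defined by (C1) with respect to $\Delta$. Condition (C3) does not refer to a representation.
\end{proof}

\section{Parallel structures on symmetric spaces}

For $R=\sum R^{ij}X_iX_j\in\cS(\fso(T),T)$ we define $\fg(T,R):=\fh_R\oplus T$ with the brackets
\begin{equation}\label{Etriple}
[X,x]=Xx,\qquad [x,y]=\sum R^{ij}\la X_ix,y\ra X_j\qquad(X\in\fh_R,\ x,y\in T),
\end{equation}
and the commutator on $\fh_R$. The Jacobi identity is equivalent to (C1) and (C3). The inverse of $(R^{ij})$ defines a form on $\fh_R$, and its orthogonal sum with the form on $T$ is invariant. Together with the involution that is $1$ on $\fh_R$ and $-1$ on $T$, this is a symmetric triple in the sense of \cite{K,KO}.

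Let $M(T,R)$ be the associated symmetric space. For $\KK=\CC$ we regard the triple as a real one and take the real part of the form. The Lie algebra of the transvection group is $\fg(T,R)$, the holonomy algebra is $\fh_R$, and the curvature is $-[x,y]$. The space is Ricci-flat if and only if (C2) holds.

\begin{pr}\label{Porb}
Let $G\subset\grO(T)$ be a closed subgroup, complex if $\KK=\CC$, with Lie algebra $\fk$. Then $R\mapsto M(T,R)$ induces a bijection from $\cS(\fk,T)/G$ to the set of isomorphism classes of symmetric spaces with a parallel $G$-structure.
\end{pr}
\begin{proof}
Let $\KK=\RR$. In a frame of the $G$-structure, the curvature tensor defines an element $R\in S^2\fk$ satisfying (C1). The curvature is parallel, so $\fh_R$ is the holonomy algebra and (C3) holds. For the same reason, another frame of the structure changes $R$ by an element of $G$. Conversely, if $R\in\cS(\fk,T)$, then the holonomy group of $M(T,R)$ lies in $G$, so parallel transport defines a $G$-structure. A linear isometry that identifies the curvature tensors of two symmetric spaces extends to an isometry, and this commutes with parallel transport. This proves the real case.

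For $\KK=\CC$ it remains to see that a real curvature tensor $\mathcal R$ with values in $\fk$ is complex trilinear. The complex structure $J$ is self-adjoint and commutes with $\fk$, so pair symmetry gives $\mathcal R(Jx,y)=\mathcal R(x,Jy)$. Put $D(x,y,z)=\mathcal R(Jx,y)z-J\mathcal R(x,y)z$. The Bianchi identities for $(Jx,y,z)$ and $(x,y,z)$ give $D(x,y,z)=-D(z,x,y)$. Applying this three times we get $D=0$.
\end{proof}

By Propositions~\ref{Ptri} and \ref{Porb} we have to determine the orbits of $\grO(V)$ and of its identity component on $\cS$, and the orbits of ${\rm G}_2(\KK)$ on $\cS\cap S^2\fg_2$. Unless stated otherwise, {\it conjugate} refers to $\grO(V)$.

\begin{lm}\label{Lnil}
Let $R\in\cS$. Then $\fh$ is conjugate to a subalgebra of $\fn$. If $\dim[\fh,\fh]\le1$, then $\fh$ is abelian.
\end{lm}
\begin{proof}
The first step is taken from \cite[Prop.~3.5, Lemma~4.2]{K}. The Killing form of $\fg(V,R)$ vanishes on $V$ by (C2). By invariance it vanishes on $\fh=[V,V]$, and $\fh$ is orthogonal to $V$. So $\fg(V,R)$ is solvable, and $\fh$ acts nilpotently by Lie's theorem.

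Thus $\fh$ annihilates a non-zero isotropic vector $e$. Indeed, if $\fh\ne0$, then the last non-zero space $\fh^kV$ lies in $\fh V\cap(\fh V)^\perp$. Repeating the argument on $e^\perp/e$, we obtain an invariant maximal isotropic flag.

If $\fh$ is not abelian, then $\la[X,Y],Z\ra$ is a non-zero 3-form on $\fh$, and hence $\dim[\fh,\fh]\ge3$.
\end{proof}

\section{The standard models}\label{Smod}

For $B=\sum B^{ij}\xi_i\xi_j\in S^2\hat W$ we put $B^\sharp:=\sum B^{ij}(e_1\wedge\xi_i)(e_1\wedge\xi_j)$. This tensor satisfies (C1), and its contribution to (C2) is $-\tr(B)\,e_1^2$.

\medskip\noindent{\bf Plane waves.} These are the tensors $B^\sharp$ with $B\in S^2\hat W$ and $\tr B=0$. They are the analogues of the spaces in \cite{CW}. We call $B$ and $t^2kBk^{-1}$ {\it equivalent} for $t\in\KK^*$ and $k\in\grO(\hat W)$. Normal forms for self-adjoint operators are classical, see \cite{GLR}. If $R\in\cS$ and $\fh\subset e\wedge e^\perp$ for an isotropic vector $e$, then $R$ is conjugate to a plane wave.

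\medskip\noindent{\bf The tensors $R(z,B,x)$.} Let $z\in W$ be non-isotropic, and let $B\in S^2W$ be a non-nilpotent operator with $Bz=0$. Put $\mu:=-\frac12\tr B$, and let $x\in W$ satisfy $x\perp z$ and $Bx=\mu x$. We define
$$R(z,B,x):=B^\sharp+2a\,(\mu u+e_1\wedge x+e_2\wedge z).$$
We call $(z,B,x)$ and
\begin{equation}\label{Eeq}
(t_1t_2^2\,kz,\ t_1^2\,kBk^{-1},\ t_1^2t_2\,kx),\qquad t_1,t_2\in\KK^*,\ k\in\grO(W),
\end{equation}
{\it equivalent}. If $\mu$ is an eigenvalue of $B|_{z^\perp}$, then the other one is $-3\mu$, and $\mu\ne0$ because $B$ is not nilpotent. So $x\neq0$ is possible only if $B$ has the eigenvalues $0,\mu,-3\mu$ with $\mu\ne0$.

To compute with these tensors, we write elements of $\KK u\oplus(E\wedge E^\perp)$ as $X=X_uu+e_1\wedge X_1+e_2\wedge X_2+X_aa$ with $X_1,X_2\in W$. Then
\begin{equation}\label{Ebr2}
[X,Y]=e_1\wedge(X_uY_2-Y_uX_2)+\big(\la X_2,Y_1\ra-\la X_1,Y_2\ra\big)a .
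\end{equation}

\begin{lm}\label{Lfam}
Let $z,B,\mu$ be as above. For all $x\in W$ and $s\in\KK$ the tensor
$$B^\sharp+2a(\mu u+e_1\wedge x+e_2\wedge z)+sa^2$$
lies in $\cS$. Its orbit under $\exp(\KK u\oplus(E\wedge E^\perp))$ consists of tensors of this form with the same $z$ and $B$, and it contains exactly one tensor $R(z,B,x')$.
\end{lm}
\begin{proof}
The support is spanned by $a$, $\mu u+e_1\wedge x+e_2\wedge z$ and $e_1\wedge BW$. It is abelian by (\ref{Ebr2}). Condition (C1) is clear, and (C2) is the equation $\tr B+2\mu=0$.

Let $\xi\in W$. By (\ref{Ebr2}), $\exp(\tau u)$ replaces $x$ by $x+\tau z$, and $\exp(e_1\wedge\xi)$ replaces $s$ by $s-2\la\xi,z\ra$. The element $\exp(e_2\wedge\xi)$ replaces $x$ by $x+(B-\mu)\xi$ and changes $s$. So the orbit is determined by the class of $x$ modulo $\KK z+(B-\mu)W$. The space $z^\perp\cap\ker(B-\mu)$ is a complement of this subspace, since $\mu$ is at most a simple eigenvalue of $B|_{z^\perp}$.
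\end{proof}

\noindent{\bf The single tensors.} These are listed in Table~\ref{Tab}. Each of them has abelian support by (\ref{Ebr}) and satisfies the equations of Lemma~\ref{Llin}, so it lies in $\cS$. In the table, $\fh_1$ is the span of all $X\in\fh$ with $X\wedge X=0$, and $\fh_0$ is the span of all $X\in\fh$ with $X\circ X=0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|c|}
\hline
Row & $R$ & $\dim(\fh,\ \fh V,\ \fh^2V,\ \fh_1,\ \fh_0)$ & number for $\KK=\RR$\\
\hline
1 & $\eps_1a^2+\eps_2b^2+\eps_3c^2$, \ $\eps_1\ge\eps_2\ge\eps_3$ & $(3,3,0,3,3)$ & 4\\
2a & $a(b+w)$ & $(2,4,2,1,1)$ & 1\\
2b$^*$ & $a(q+v-b)$ & $(2,4,2,1,1)$ & 1\\
3$^*$ & $a(p+c)$ & $(2,4,1,1,1)$ & 1\\
4$^*$ & $a(p+c)+\eps b^2$ & $(3,4,1,2,2)$ & 2\\
5$^*$ & $a(q+v)+\eps b^2$ & $(3,5,2,2,2)$ & 2\\
6 & $a(c+v)+\eps b^2$ & $(3,4,2,2,2)$ & 2\\
7 & $ap+\eps c^2$ & $(3,4,1,3,2)$ & 2\\
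8 & $ap+bc$ & $(4,4,1,4,3)$ & 1\\
9 & $ap+\eps b^2+\delta c^2$ & $(4,4,1,4,3)$ & 4\\
10$^*$ & $a(c+v)+bp$ & $(4,5,2,3,2)$ & 1\\
11$^*$ & $a(q-2v)+b(p+c)$ & $(4,5,2,2,2)$ & 1\\
12 & $\eps(p^2+2bv)+bc$ & $(3,5,2,2,1)$ & 2\\
13 & $\eps(p^2+2bv)+bc+\delta a^2$ & $(4,5,2,3,2)$ & 4\\
\hline
\end{tabular}
\caption{For $\KK=\RR$ the signs $\eps,\eps_i,\delta$ are $\pm1$, which gives 28 tensors. For $\KK=\CC$ all signs are $1$ and row 2b is omitted, which gives 13 tensors. The asterisks refer to Proposition~\ref{Pchi}.}\label{Tab}
\end{table}

\section{The holonomy algebra}\label{Shol}

Let $R\in\cS$ with $\fh\subset\fn$. Condition (C3) says that $[X,R_n]=-\sum_m[X,m]_nR_m$ for all $X\in\fh$. So $R_u$, $R_w$, $R_r$ are central in $\fh$, and
\begin{align}
[X,R_v]&=X_wR_u-X_uR_w,\label{Ev}\\
[X,R_q]&=X_rR_w-X_wR_r,\label{Eq}\\
[X,R_c]&=2X_rR_q-2X_qR_r,\label{Ec}\\
[X,R_p]&=X_qR_u-X_uR_q+X_rR_v-X_vR_r.\label{Ep}
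\end{align}
We evaluate the left hand sides by the following formula, which holds if $Y_u=Y_r=0$:
\begin{align*}
[X,Y]={}&X_uY_w\,v-X_rY_w\,q+(X_uY_q-X_rY_v)\,p-2X_rY_q\,c+(X_uY_c-2X_rY_p)\,b\\
&+(X_wY_b-X_bY_w+X_cY_v-X_vY_c+2X_pY_q-2X_qY_p)\,a .
\end{align*}
The relations of Lemma~\ref{Llin} will be used without further mention.

\begin{lm}\label{Lw}
If $R_r\ne0$, then $R_w=0$.
\end{lm}
\begin{proof}
In this proof $X$ is an arbitrary element of $\fh$ with $X_r=1$. Such elements span $\fh$. The $w$-, $q$-, $v$-, $c$- and $p$-components of (\ref{Eq}) give
$$R_{ww}=R_{wq}=R_{wv}=0,\qquad 3R_{wc}=X_wR_{rc},\qquad 2R_{wp}=X_uR_{qq}.$$
If $R_{rc}\neq0$, we can take $X=R_c/R_{rc}$ and get $3R_{wc}=R_{wc}$. So $R_{wc}=0$ in any case. Hence $R_{qq}=R_{wp}=0$ and $X_wR_{rc}=0$. Now $R_w\in\Span\{a,b\}$, and $0=[R_b,R_w]=R_{wb}^2\,a$. Therefore $R_w=R_{wa}a$, $R_{vc}=0$ and $R_q\in\Span\{a,b,c\}$.

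Assume that $R_{wa}\ne0$. Then $X_w\neq0$ for some $X$, so $R_{rc}=0$. From $0=[X,R_r]=X_wR_{rb}\,a$ we get $R_{rb}=0$. Thus $R_r=R_{ra}a$ and $R_w=\lambda R_r$ with $\lambda\ne0$. It follows that $X_w=\lambda$ for all $X$, and (\ref{Eq}) becomes $[X,R_q]=0$.

The $c$-component of (\ref{Ec}) is $-2R_{qc}=2R_{qc}$. Hence $R_{qc}=0$, and then $[X,R_q]=0$ gives $R_{qb}=0$. So $R_q\in\KK a$ and $R_{pc}=-R_{ra}\ne0$. The $b$-component of (\ref{Ec}) is $X_uR_{cc}=2R_{pc}$. Consequently $X_u=\lambda'\ne0$ does not depend on $X$, which means $R_u=\lambda'R_r$.

Now (\ref{Ev}) becomes $[X,R_v]=0$. Its $p$-, $b$- and $a$-components give in turn $R_{vv}=R_{vp}=R_{vb}=0$. So $R_v\in\KK a$ and $R_{pp}=R_{ua}=\lambda'R_{ra}$. The right hand side of (\ref{Ep}) therefore lies in $\KK a$. But the $b$-component of the left hand side is $\lambda'R_{pc}-2R_{pp}=-3\lambda'R_{ra}\ne0$, a contradiction.
\end{proof}

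\begin{lm}\label{Lr}
Every element of $\cS$ is conjugate to a tensor $R\in S^2\fn$ with $R_r=0$.
\end{lm}
\begin{proof}
By Lemmas~\ref{Lnil} and \ref{Lw} we may assume that $\fh\subset\fn$ and $R_w=0$. The group $\GL(2,\KK)$, acting on $\Span\{e_2,e_3\}$ and dually on $\Span\{f_2,f_3\}$, preserves $\{X\in\fn\mid X_w=0\}$. If the projection of $\fh$ to $\Span\{q,r\}$ has dimension at most one, this group moves it into $\KK q$, and we are done.

Assume instead that $X_q$ and $X_r$ are independent on $\fh$, so that $R_q$ and $R_r$ are linearly independent. From $R_w=0$ we get $R_{vq}=R_{vc}=R_{pq}=R_{qq}=0$. The $c$-component of (\ref{Ec}) is $2X_qR_{rc}-2X_rR_{qc}=2X_rR_{qc}-2X_qR_{rc}$, so $R_{qc}=R_{rc}=0$. Hence $R_q,R_r$ is a basis of $\Span\{a,b\}$, and
$$d:=R_{qb}R_{ra}-R_{qa}R_{rb}\neq0 .$$
Put $\beta:=R_{pc}=R_{qb}-R_{ra}$ and $\gamma:=R_{cc}$. The $b$- and $a$-components of (\ref{Ec}) are
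\begin{equation}\label{Euv}
\gamma X_u=2(R_{qb}+\beta)X_r-2R_{rb}X_q,\qquad \gamma X_v=2(R_{ra}-\beta)X_q-2R_{qa}X_r .
\end{equation}
If $\gamma=0$, then $R_{qa}=0$, $R_{qb}=-\beta$ and $R_{ra}=\beta$. This gives $\beta=0$ and $R_q=0$, which is impossible. So $\gamma\ne0$.

The relations (\ref{Euv}) also hold with $R_m$ in place of $X_m$. In particular, $R_u$ and $R_v$ lie in $\Span\{a,b\}$, and
\begin{equation}\label{Eric}
\gamma R_{pp}=\gamma R_{ua}+\gamma R_{vb}=4d-2\beta^2 .
\end{equation}
Multiplying (\ref{Ep}) by $\gamma$ and using (\ref{Euv}) on the right hand side, we obtain
$$(\beta\gamma X_u-2\gamma R_{pp}X_r)\,b-(\beta\gamma X_v+2\gamma R_{pp}X_q)\,a=6\beta\,(X_qR_r-X_rR_q).$$
We insert (\ref{Euv}) on the left and compare the coefficients of $X_qb$, $X_qa$ and $X_rb$. This gives
$$\beta R_{rb}=0,\qquad \gamma R_{pp}=\beta^2-4\beta R_{ra}=\beta^2+4\beta R_{qb}.$$
If $\beta=0$, then $R_{pp}=0$, and (\ref{Eric}) gives $d=0$. If $\beta\ne0$, then $R_{rb}=0$ and $R_{qb}=-R_{ra}=\beta/2$. So $\gamma R_{pp}=3\beta^2$, whereas (\ref{Eric}) gives $\gamma R_{pp}=-3\beta^2$. Both cases are impossible.
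\end{proof}

Let $R_r=0$. Then $\fh\subset\KK u\oplus(E\wedge E^\perp)$. For $\xi\in W$ and $i=1,2$, let $R_{i,\xi}\in\fh$ be the contraction of $R$ with the functional $X\mapsto\la X_i,\xi\ra$. By Lemma~\ref{Llin} there are $y\in W$ and self-adjoint operators $B_{11}$, $B_{12}=B_{21}$, $B_{22}$ on $W$ such that, modulo $\KK a$,
\begin{equation}\label{Erows}
\begin{aligned}
R_u&\equiv R_{uu}u+e_1\wedge y,\\
R_{1,\xi}&\equiv\la y,\xi\ra u+e_1\wedge B_{11}\xi+e_2\wedge B_{12}\xi,\\
R_{2,\xi}&\equiv e_1\wedge B_{12}\xi+e_2\wedge B_{22}\xi .
\end{aligned}
\end{equation}
Moreover, $\tr B_{12}=\tr B_{22}=0$ and $\tr B_{11}=-2R_{ua}$.

\begin{pr}\label{Pthree}
Every $R\in\cS$ is conjugate to a plane wave, to some $R(z,B,x)$, or to a tensor with support in $E\wedge E^\perp$. In particular, $\fh$ is abelian, and $X^5=0$ on $V$ for all $X\in\fh$.
\end{pr}
\begin{proof}
We may assume that $R_r=0$. If $X_2$ vanishes on $\fh$, then $R$ is a plane wave. If $X_u$ vanishes on $\fh$, then $\fh\subset E\wedge E^\perp$. Suppose that neither vanishes. By (C3) and (\ref{Ebr2}),
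$$[X,R_{1,\xi}]=\la X_2,\xi\ra R_u-X_uR_{2,\xi}\qquad(X\in\fh).$$
The components in $\KK u$, $e_2\wedge W$ and $e_1\wedge W$ give $R_{uu}=0$, $B_{22}=0$ and
\begin{equation}\label{E12}
2X_uB_{12}\xi=\la y,\xi\ra X_2+\la X_2,\xi\ra y .
\end{equation}
We claim that $X_2=X_u\zeta$ on $\fh$ for a fixed vector $\zeta\neq0$, and that $\zeta$ is isotropic if $y\ne0$.

If $y\ne0$, then $X_u=0$ implies $X_2=0$ by (\ref{E12}), so $\zeta$ exists. Taking $X=R_{1,\xi}$ we get $B_{12}\xi=\la y,\xi\ra\zeta$. Since $B_{12}$ is self-adjoint and trace-free, $\zeta$ is an isotropic multiple of $y$. If $y=0$, then $B_{12}=0$ by (\ref{E12}). So $R_u=R_{ua}a\ne0$, and each $R_{2,\xi}$ is a multiple of $R_u$. This proves the claim.

Now $[\fh,\fh]\subset\KK a$ by (\ref{Ebr2}), so $\fh$ is abelian by Lemma~\ref{Lnil}. Again by (\ref{Ebr2}), there is $\lambda\in\KK$ with $\la\zeta,X_1\ra=\lambda X_u$ on $\fh$. If $\zeta$ is isotropic, then so is the plane $E'=\Span\{e_1,\zeta-\lambda e_2\}$, and
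$$X=e_1\wedge(X_uf_2+X_1+X_ae_2)+X_u\,e_2\wedge(\zeta-\lambda e_2)\in E'\wedge E'^\perp\qquad(X\in\fh).$$
If $\zeta$ is not isotropic, then $y=0$. In this case $R$ has the form considered in Lemma~\ref{Lfam}, with $B=B_{11}$, $\mu=R_{ua}\ne0$ and $z=\mu\zeta$. Here $Bz=0$ because $\fh$ is abelian, and $B$ is not nilpotent because $\tr B\neq0$.

The derived algebra of $E\wedge E^\perp$ is $\KK a$, so $\fh$ is abelian in all three cases. Each element of $\KK u\oplus(E\wedge E^\perp)$ maps every term of $V\supset e_1^\perp\supset E^\perp\supset E\supset\KK e_1\supset0$ into the next one. Hence $X^5=0$.
\end{proof}

\section{Classification}\label{Sclass}

\subsection{Normal forms}

We will often arrive at a linear combination, with non-zero coefficients, of the monomials in one of the rows 3--10, 12, 13 of Table~\ref{Tab}. Here $p^2+2bv$ counts as one monomial and as a square. A diagonal element then brings the coefficients to the values in the table. Indeed, by (\ref{Ewt}) the monomials of such a row are multiplied by independent characters of $(t_1,t_2,t_3)$. For $\KK=\RR$, the signs of those that are not squares can be prescribed by choosing the signs of $t_0,\dots,t_3$.

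\begin{lm}\label{Lm}
Let $R\in\cS$ with $\fh\subset\fm:=\Span\{a,b,c,p\}$. Then $R$ is conjugate to a plane wave or to a tensor in one of the rows {\rm 1, 3, 4, 7, 8, 9}.
\end{lm}
\begin{proof}
By Lemma~\ref{Llin}, $R=pY+Q$, where $Y\in\Span\{a,b\}$ and $Q$ is a quadratic form in $a,b,c$. Let $Y=0$. If $Q$ has rank three, then $\GL(F)$ brings it into row 1. Otherwise $\fh\subset e\wedge F$ for some $e\in F$, and we have a plane wave.

If $Y\ne0$, we achieve $Y=a$ by a change of basis in $\Span\{e_2,e_3\}$. The one-parameter groups generated by $u$, $v$, $w$, $q$, $r$ act on $\fm$ by the substitutions
$$c\mapsto c+\tau b,\quad c\mapsto c-\tau a,\quad b\mapsto b+\tau a,\quad p\mapsto p-2\tau a,\quad p\mapsto p-2\tau b .$$
The last two allow us to remove the terms $a^2$ and $ab$ from $Q$ at any stage. If $Q$ contains $c^2$, the first two remove $ac$ and $bc$, which gives row 7 or 9. If $Q$ contains $bc$ but not $c^2$, the third removes $ac$ and the first removes $b^2$, which gives row 8. If $ac$ is the only term involving $c$, we get row 3 or 4. If $c$ does not occur, $R$ is a plane wave.
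\end{proof}

\begin{pr}\label{Pnf}
Every $R\in\cS$ is conjugate to one of the standard models of Section~\ref{Smod}.
\end{pr}
\begin{proof}
By Proposition~\ref{Pthree} we may assume that $\fh\subset E\wedge E^\perp$. This is a Heisenberg algebra with centre $\KK a$, and the bracket defines a symplectic form on $E\wedge W$. The group $\GL(E)\times\grO(W)$ acts on it. Write
\begin{equation}\label{EH}
R=R_0+2aX+sa^2,\qquad R_0\in S^2(E\wedge W),\quad X\in E\wedge W,
\end{equation}
and let $U$ be the support of $R_0$. Since $\fh$ is abelian, $U+\KK X$ is isotropic for the symplectic form. For $Z\in E\wedge W$, the element $\exp Z$ maps $Y$ to $Y+[Z,Y]$. So it fixes $R_0$ and adds to $X$ the contraction of $R_0$ with $Z$. Taking $Z\in U^\perp$ changes only $s$. We conclude:
\begin{itemize}
\item[($*$)] $X$ can be changed by any element of $U$, and if $X\notin U$, then $s$ can be removed.
\end{itemize}
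The tensor $R_0$ is given by the trace-free operators $B_{ij}$ of (\ref{Erows}), and we regard it as an element of $S^2E\otimes S^2W$. By (\ref{Ebr2}), $U$ is isotropic if and only if $B_{i2}B_{j1}=B_{i1}B_{j2}$ for all $i,j$. This means that the $B_{ij}$ commute and
\begin{equation}\label{Edet}
B_{11}B_{22}=B_{12}^2 .
\end{equation}
Let $\mathcal B$ be the span of the $B_{ij}$.

\smallskip\noindent{\it Case 1: $\dim\mathcal B\le1$.} Then $R_0=\nu\otimes B$ with $\det(\nu)B^2=0$. Suppose that $\det\nu\ne0$ and $B\ne0$. The image of $B$ is isotropic, so we may assume $B=\pm e_3^2$. Then $U=\Span\{b,c\}$ and $X\in\Span\{b,c,p,q\}$. Using $\GL(E)$ we achieve $\fh\subset\fm$, and Lemma~\ref{Lm} applies.

Otherwise we may assume that $R_0=B^\sharp$ and $X=e_1\wedge x+e_2\wedge z$ with $Bz=0$. If $z=0$, then $R$ is a plane wave, so let $z\ne0$. By ($*$) and the action of $\exp(\tau u)$, only the class of $x$ modulo $BW+\KK z$ matters, and we can take $s=0$. There are four possibilities.

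(a) $B=0$. If $x\in\KK z$, we have a plane wave. Otherwise $x$ and $z$ span a plane $P\subset W$. An element $g\in\GL(E)$ acts on $aX$ through $\det(g)g$, and every element of $\GL(E)$ has this form. So only the $\grO(W)$-orbit of $P$ matters. We get row 3 if $P$ is degenerate, and row 2a or 2b otherwise. Row 2b is the case where $\KK=\RR$ and $P$ is negative definite.

(b) $B$ is not nilpotent. Its eigenvalues are $0,\pm\lambda$ with $\lambda\neq0$, so $z$ is not isotropic, and Lemma~\ref{Lfam} applies.

(c) $B$ is nilpotent of rank two. Then $\ker B$ is an isotropic line, say $\KK e_3$, and $B$ is a trace-free element of $S^2(\Span\{e_3,e_0\})$. After applying some $\exp(\tau r)$ we have $B\in\KK e_3e_0$, $z\in\KK e_3$ and $x\in\KK f_3$. If $x=0$, then $\fh\subset\fm$. Otherwise we get row 10.

(d) $B$ has rank one. We may assume $B=\pm e_3^2$, so $z\perp e_3$. If also $x\perp e_3$, then $X\in\Span\{b,c,p,q\}$, and $\GL(E)$ gives $\fh\subset\fm$. Let $\la x,e_3\ra\ne0$. If $z\in\KK e_3$, we use $\exp(\tau r)$ to achieve $x\in\KK f_3$, which gives row 6. Otherwise we use it to achieve $z\in\KK e_0$. Then we may take $x\in\KK f_3$, which gives row 5.

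\smallskip\noindent{\it Case 2: $\dim\mathcal B\ge2$.} Suppose that all elements of $\mathcal B$ are diagonalisable over $\CC$. The three joint eigenvalues are then symmetric $2\times2$ matrices with sum zero, and they are singular by (\ref{Edet}). The sum of two linearly independent singular symmetric $2\times2$ matrices is invertible. So the three are proportional, which contradicts $\dim\mathcal B\ge2$.

Hence some element of $\mathcal B$ has a non-zero nilpotent part. A suitable power of this part is a non-zero self-adjoint operator of square zero that commutes with $\mathcal B$. We may assume that it is $\pm e_3^2$. Then $\mathcal B$ lies in the span of
$$C_0=e_3^2,\qquad C_1=2e_3e_0,\qquad C_2=e_0^2+2e_3f_3 .$$
Here $C_0$ commutes with $C_1$ and $C_2$, while $[C_1,C_2]\ne0$. Moreover, $\exp(\tau r)$ maps $C_2$ to $C_2-3\tau C_1$ modulo $C_0$. So we may assume that $R_0=\nu\otimes C+\nu'\otimes C_0$, where $C\in\{C_1,C_2\}$ and $\nu,\nu'$ are linearly independent. Equation (\ref{Edet}) becomes
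$$\det(\nu)\,C^2+(\nu_{11}\nu'_{22}+\nu_{22}\nu'_{11}-2\nu_{12}\nu'_{12})\,CC_0=0 .$$
Since $C_1C_0=0\ne C_1^2$, and $C_2C_0=C_0$ is independent of $C_2^2$, we get $\det\nu=0$. We may thus assume $\nu\in\KK e_1^2$.

If $C=C_2$, then also $\nu'_{22}=0$, and we can choose $e_2$ such that $\nu'\in\KK e_1e_2$. Then $R_0=\lambda(p^2+2bv)+\lambda'bc$ with $\lambda\lambda'\ne0$. The space $U$ is Lagrangian, so we may take $X=0$. This gives row 12 or 13.

Let $C=C_1$. If $\nu'_{22}\ne0$, then $U=\Span\{b,c,p\}$ is Lagrangian and $\fh\subset\fm$. Otherwise we choose $e_2$ as before and rescale to get $R_0=b(p+c)$. Then $X\equiv\alpha p+\beta(q-2v)$ modulo $U$. If $\beta=0$, then $\fh\subset\fm$. Let $\beta\neq0$. The element $\exp\tau(2u+r)$ fixes $a$, $b$ and $p+c$. Modulo $U$, it fixes $p$ and adds $6\tau p$ to $q-2v$. So we can achieve $\alpha=s=0$.

Finally, a diagonal element with $t_0=1$ and $t_1=t_2t_3$ multiplies $b(p+c)$ by $t_2^2t_3^3$ and $a(q-2v)$ by $t_2^3t_3$. The determinant of the exponents is $-7$, which is odd, so both factors can be prescribed. This gives row 11.
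\end{proof}

\subsection{Isomorphisms between the models}

\begin{pr}\label{Pdist}
Two standard models are conjugate if and only if they are plane waves with equivalent $B$, tensors $R(z,B,x)$ with equivalent data, or the same tensor of Table~\ref{Tab}.
\end{pr}
\begin{proof}
The support of a plane wave consists of decomposable bivectors with a common factor. In row 1 there is no common factor. The support of every other model contains an element that is not decomposable. So the plane waves are separated from the other models.

For a plane wave, $\dim\fh$ is the rank of $B$. If it is at least two, then $\fh$ determines $\KK e_1$, and the stabiliser of this line acts on $B$ by the stated equivalence. If it is one, then $B=\pm\xi^2$ with $\xi$ isotropic. Such operators are equivalent if the signs agree, and for $\KK=\RR$ the sign is an invariant of $R$.

Consider $R(z,B,x)$. If $\mu\ne0$, then $X=\mu u+e_1\wedge x+e_2\wedge z$ satisfies $X^4f_1=\mu^2\la z,z\ra e_1$. Hence $\fh^3V=E$ and $\fh^4V=\KK e_1$, whereas $\fh^3V=0$ in Table~\ref{Tab}. If $\mu=0$, then
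$$\fh=\Span\{a,e_2\wedge z\}\oplus\big(e_1\wedge(W\cap z^\perp)\big).$$
The dimensions of $\fh,\fh V,\fh^2V,\fh_1$ are then $4,5,2,4$, which does not occur in the table. In this case $E=\fh^2V$, and $\KK e_1$ is the only line $\ell\subset E$ with $\dim(\fh\cap(\ell\wedge V))=3$.

In both cases $R$ determines the flag $\KK e_1\subset E$. The stabiliser of this flag is the semidirect product of the group in Lemma~\ref{Lfam} and the group of all $(t_1,t_2,k)$. The latter acts by (\ref{Eeq}), so Lemma~\ref{Lfam} gives the assertion for this family.

The dimensions in Table~\ref{Tab} separate all rows except for three pairs. Rows 2a and 2b differ in the signature of $\fh V$. In rows 8 and 9 put $\fh':=\fh\cap(\fh^2V\wedge V)=\Span\{a,b,p\}$. The image of $R$ in $S^2(\fh/\fh')$ is $0$ in row 8 and $\delta c^2$ in row 9. In rows 10 and 13 we have $\fh_0=\Span\{a,b\}$, and the image of $R$ in $S^2(\fh/\fh_0)$ is $0$ and $\eps p^2$, respectively. For $\KK=\RR$ this also determines $\delta$ in row 9 and $\eps$ in row 13. All remaining signs are determined by the signature of $(R^{ij})$.
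\end{proof}

Since $-{\rm id}$ acts trivially on $\cS$, the groups $\grO(7,\CC)$ and $\SO(7,\CC)$ have the same orbits. Now let $\KK=\RR$. Let $\chi:\grO(V)\to\{\pm1\}$ describe the action on the orientation of maximal negative definite subspaces. Its kernel is $\pm\SO_0(4,3)$, and $\chi=\sgn(t_0t_1t_2t_3)$ on diagonal elements. Let $\rho$ be the reflection in $e_0$.

We call $R$ {\it chiral} if $\chi$ is trivial on its stabiliser. In this case the $\grO(V)$-orbit of $R$ splits into the two $\SO_0(4,3)$-orbits of $R$ and $\rho R$. Otherwise it is a single $\SO_0(4,3)$-orbit.

\begin{pr}\label{Pchi}
The chiral standard models are the eight tensors in the rows marked by an asterisk, and the tensors $R(z,B,x)$ for which $\Span\{z,x\}$ is a negative definite plane.
\end{pr}
\begin{proof}
We first list stabilising diagonal elements with exactly one entry $t_i=-1$ and all others equal to $1$. We can take $i=1$ for plane waves, $i=2$ for $R(z,B,0)$, $i=0$ for rows 1, 2a, 6, 12, 13, and $i=3$ for rows 7, 8, 9. So these models are not chiral.

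Consider $R(z,B,x)$ with $x\ne0$. Complete $z,x$ to an orthogonal basis $z,x,x'$ of $W$. It consists of eigenvectors of $B$ with distinct eigenvalues, and exactly two of them are negative. If $x'$ is negative, then the reflection in $x'$ fixes $R$ and has $\chi=-1$. Otherwise $z$ and $x$ are negative. By the proof of Proposition~\ref{Pdist}, the factor $(t_1,t_2,k)$ of a stabilising element fixes $(z,B,x)$. By (\ref{Eeq}) this forces $t_1,t_2=\pm1$, $kz=t_1z$ and $kx=t_2x$. Hence $\chi=1$.

In row 2b a stabilising element preserves $E=\fh^2V$ and $\fh V=E\oplus P$, where $P\subset W$ is a negative definite plane. Let it induce $g$ on $E$ and $k$ on $P$. Invariance of $R$ gives $\det(g)^3\det k=1$. So $\chi=\sgn\det g\cdot\det k=1$.

In the remaining rows, $R$ determines the flag $\KK e_1\subset E\subset F$. In rows 3 and 4 we have $\KK e_1=\fh^2V$, $F=(\fh V)^\perp$ and $E=aV$, where $\KK a$ is the image under $R$ of the annihilator of $\fh_0$. In rows 5, 10 and 11 we have $E=\fh^2V$, and $\fh_0=e_1\wedge F$ determines $\KK e_1$ and $F$. So every stabilising element is the product of a diagonal element $t$ and an element of $\exp\fn$.

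Give $e_i$ the degree $d_i$, $f_i$ the degree $-d_i$, and $e_0$ the degree $0$. We take $(d_1,d_2,d_3)=(3,2,1)$, except in row 10, where we take $(4,2,1)$. Since $\fn$ raises the degree, $t$ fixes the part of $R$ of lowest degree. This part contains $ap$ and $ac$ in rows 3 and 4, it contains $aq$ and $av$ in rows 5 and 11, and it contains $ac$, $av$ and $bp$ in row 10. In each case (\ref{Ewt}) gives $t_0t_1t_2t_3>0$.
\end{proof}

\subsection{The group ${\rm G}_2$}

\begin{pr}\label{Pg2}
Every $R\in\cS\cap S^2\fg_2$ is conjugate under ${\rm G}_2(\KK)$ to exactly one of
\begin{equation}\label{Eg2}
0,\quad \eps a^2,\quad ab,\quad \eps(a^2+b^2),\quad\text{the tensors in rows {\rm 2a, 2b, 3, 4, 5}},
\end{equation}
where $\eps=\pm1$. For $\KK=\CC$ we take $\eps=1$ and omit $a^2+b^2$ and row {\rm 2b}.
\end{pr}
\begin{proof}
The nilradical of a Borel subalgebra of $\fg_2$ is
$$\fg_2\cap\fn=\Span\{u-r,\ w,\ q+v,\ p+c,\ b,\ a\}.$$
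So the tensors (\ref{Eg2}) lie in $\cS\cap S^2\fg_2$. By Proposition~\ref{Pdist} no two of them are conjugate, even under $\grO(V)$.

We use two Levi subgroups $L_1,L_2\cong\GL(2,\KK)$ of ${\rm G}_2(\KK)$. The group $L_1$ acts on $\Span\{e_2,e_3\}$, and on $e_1$ by the determinant. It preserves $\KK(p+c)$, permutes the lines in $\Span\{u-r,q+v\}$ transitively, and induces all automorphisms of $\Span\{a,b\}$. The group $L_2=\GL(E)$ acts on $a$ by the determinant, and on $H:=\Span\{b,p+c,q+v,w\}$ as on $S^3E\otimes\det^{-1}$, where
$$b=e_1^3,\qquad p+c=3e_1^2e_2,\qquad q+v=3e_1e_2^2,\qquad w=e_2^3 .$$

A subalgebra of $\fg_2$ consisting of nilpotent elements is conjugate under ${\rm G}_2(\KK)$ to a subalgebra of $\fg_2\cap\fn$, see \cite{BT}. So we may assume $\fh\subset\fg_2\cap\fn$. If $X\in\fg_2\cap\fn$ and $X_uX_w\ne0$, then $X^6\ne0$. By Proposition~\ref{Pthree}, one of $X_u$, $X_w$ therefore vanishes on $\fh$. Suppose that $X_w$ does. Since $\fh$ is abelian and $[u-r,q+v]=2(p+c)$, the projection of $\fh$ to $\Span\{u-r,q+v\}$ has dimension at most one. Using $L_1$ we can make $X_u$ vanish. So in any case we may assume $\fh\subset H\oplus\KK a$.

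Write $R$ as in (\ref{EH}), with $R_0\in S^2H$ and $X\in H$. The argument for ($*$) works with $Z\in H$. The elements of $S^2H\cong S^6E\oplus S^2E$ that satisfy (C1) form a submodule which contains $b^2$ but not $(p+c)^2$. So $R_0$ is a binary sextic. Its support is spanned by its third derivatives and is isotropic in $H$, hence of dimension at most two.

By Sylvester's theorem \cite[Section~1.3]{IK}, a non-zero sextic with this property equals $l_1^6$, $l_1^5l_2$ or $l_1^6+l_2^6$ over $\CC$, for independent linear forms $l_1,l_2$. The last case is excluded because $[w,b]\ne0$. Up to $L_2$ we thus have $R_0\in\KK b^2$ or $R_0\in\KK\, b(p+c)$. If $R_0$ is a non-zero multiple of $b(p+c)$, then $U$ is Lagrangian in $H$. So $R=(p+c)Y+Q$, where $Y\in\Span\{a,b\}$ and $Q$ is a quadratic form in $a,b$. Using $L_1$ we achieve $Y=a$. We may therefore always assume $R_0=\lambda b^2$.

If $X\in\KK b$, then $R$ is a quadratic form in $a,b$, and $L_1$ gives one of the plane waves in (\ref{Eg2}). Otherwise we can take $s=0$. If $\lambda=0$, then $L_2$ acts on $aX$ as on binary cubics. The orbits of non-zero cubics are represented by $e_1^3$, $3e_1^2e_2$, $e_1^3+e_2^3$ and, for $\KK=\RR$, $3e_1e_2^2-e_1^3$. They give $ab$ and rows 3, 2a, 2b.

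If $\lambda\ne0$, then we may take $X\in\Span\{p+c,q+v\}$. After applying some $\exp\tau(u-r)$ and ($*$), $X$ is a multiple of $p+c$ or of $q+v$. The diagonal elements of ${\rm G}_2(\KK)$ have $t_0=1$ and $t_1=t_2t_3$. They multiply $b^2$, $a(p+c)$, $a(q+v)$ by $t_2^2t_3^4$, $t_2^3t_3^2$, $t_2^3t_3$. This gives rows 4 and 5.
\end{proof}

\subsection{Classification result}\label{Sfinal}

Recall that $M(T,R)$ is the symmetric space whose symmetric triple is given by (\ref{Etriple}), and that the standard models are the plane waves, the tensors $R(z,B,x)$ and the tensors of Table~\ref{Tab}. In the following theorem, members of the two families with equivalent data are regarded as the same model.

\begin{theo}\label{Tmain}
The following lists of simply-connected symmetric spaces are complete and contain no repetitions, up to isometries preserving the given structure.
\begin{enumerate}
\item The Ricci-flat spaces of signature $(4,3)$ are the spaces $M(V,R)$, where $R$ is a real standard model.
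\item The spaces with a parallel $\Spin_0(4,3)$-structure are the spaces $M(\Delta,R)$, where $R$ is a real standard model, together with the spaces $M(\Delta,\rho R)$, where $R$ is one of the chiral models of Proposition~\ref{Pchi}. Outside the two families these are $36$ spaces.
\item The spaces with a parallel $\Spin(7,\CC)$-structure are the spaces $M(\Delta,R)$, where $R$ is a complex standard model. Outside the two families these are $13$ spaces.
\item The spaces with a parallel $\G$-structure are the $13$ spaces $M(V,R)$, where $R$ is one of the real tensors {\rm(\ref{Eg2})}. They are pairwise non-isometric. Exactly five of them are indecomposable, namely those with
$$R=a(p+c),\qquad R=a(p+c)\pm b^2,\qquad R=a(q+v)\pm b^2 .$$
\item The spaces with a parallel ${\rm G}_2^\CC$-structure are the $7$ spaces $M(V,R)$, where $R$ is one of the complex tensors {\rm(\ref{Eg2})}.
\end{enumerate}
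\end{theo}
\begin{proof}
Propositions~\ref{Ptri} and \ref{Porb} translate all five statements into statements about orbits. These are Propositions~\ref{Pnf}, \ref{Pdist}, \ref{Pchi} and \ref{Pg2}.

A decomposable space of dimension seven has a factor of dimension at most three, and this factor is flat if the space is Ricci-flat. So $M(V,R)$ is indecomposable if and only if $(\fh V)^\perp$ is isotropic. Among the tensors (\ref{Eg2}), this holds exactly for rows 3, 4 and 5.
\end{proof}

\begin{re}\label{RK}
Items 2(b), 2(a) and 1 of \cite[Theorem~6.8]{K} correspond to rows 3, 4 and 5, respectively. We refer to the arXiv version and use its notation in this remark. Item 1 contains a parameter $t\in\RR$, and different values are stated there to give non-isomorphic triples. Theorem~\ref{Tmain} shows that they are isomorphic.

This can also be seen in the language of \cite{K}. The automorphism $L_2\mapsto L_2+\beta L_1$ adds $\beta\,(Z_2\wedge Z_3)\otimes A_1$ to $\alpha$. This term is removed by the cochain $\tau$ with $\tau(B)=\beta A_1$ and $\tau(L_i)=0$. The resulting term $\la\alpha\wedge\tau\ra$ changes $t$ to $t+\beta\la A_1,A_1\ra$. The completeness of the list in \cite{K} is not affected.
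\end{re}

In items 2 and 3 of the theorem we classify spaces together with their structure, and one metric may carry several non-isomorphic structures. The decomposable spaces in item 2 are easily identified.

\begin{co}
Let $\KK=\RR$ and $R\in\cS$. The space $M(\Delta,R)$ is decomposable if and only if $R$ is conjugate to one of the tensors {\rm(\ref{Eg2})} or to $\eps a^2+\delta u^2$ with $\eps,\delta=\pm1$.
\end{co}
\begin{proof}
The stabilisers of non-isotropic spinors $\psi$ are the conjugates of $\fg_2$, and $\psi^\perp\cong V$ as a module over the stabiliser, see \cite[Section~2]{K}. So $M(\Delta,R)$ has a flat factor if and only if $R$ is conjugate to a tensor (\ref{Eg2}). The elements $a$ and $u$ lie in the two simple ideals of $\fso(\Span\{e_1,e_2,f_1,f_2\})$. Under this algebra $\Delta$ is the orthogonal sum of two isotypic components, so $M(\Delta,\eps a^2+\delta u^2)$ is decomposable.

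Conversely, let $M(\Delta,R)$ be decomposable without a flat factor. Since it is Ricci-flat, it has two factors of dimension four. So $R=R'+R''$ with $R',R''\in\cS$, and each of the two supports annihilates a non-degenerate 4-dimensional subspace of $\Delta$. Hence $R'$ and $R''$ are conjugate to tensors (\ref{Eg2}) whose supports annihilate a non-degenerate 3-dimensional subspace of $V$. The only non-zero ones are $\pm a^2$.

It follows that $\fh=\fh_0$ is two-dimensional, so $R$ is conjugate to a plane wave with $B=\eps\xi^2+\delta\eta^2$ for isotropic $\xi,\eta$. If $\xi\perp\eta$, there is a flat factor. Otherwise $R$ is conjugate to $\eps a^2+\delta u^2$.
\end{proof}

\begin{co}
If a symmetric space has a parallel $G$-structure, where $G$ is $\G$, $\Spin_0(4,3)$, ${\rm G}_2^\CC$ or $\Spin(7,\CC)$, then its transvection group is nilpotent. Its holonomy group is abelian and has dimension at most five over $\KK$.
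\end{co}
\begin{proof}
The statement on the holonomy is read off from the models. As a $\fg_2$-module $\Delta=V\oplus\KK$, so it suffices to show that $\fg(\Delta,R)$ is nilpotent for every standard model $R$.

We use degrees as in the proof of Proposition~\ref{Pchi}. Take $(d_1,d_2,d_3)=(3,2,2)$ in rows 1, 7 and 9, and $(11,3,1)$ for all other models. Then every monomial of $R$ has degree greater than $\sigma:=d_1+d_2+d_3$. The degrees on $\Delta$ lie in $[-\sigma/2,\sigma/2]$.

For homogeneous $x,y,z\in\Delta$, formula (\ref{Etriple}) shows that all components of $[x,[y,z]]$ have degree greater than $\sigma+\deg x+\deg y+\deg z\ge\deg z$. So all sufficiently long iterated brackets of elements of $\Delta$ vanish. Since $\Delta$ generates $\fg(\Delta,R)$, this algebra is nilpotent.
\end{proof}

\begin{co}
Every Ricci-flat symmetric space of dimension at most seven, of any signature, has abelian holonomy. This fails in dimension eight.
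\end{co}
\begin{proof}
For the first statement we add a flat factor, complexify, and apply Proposition~\ref{Pthree}. For the second let $T=V\oplus\RR e_8$ be an orthogonal sum with $\la e_8,e_8\ra=1$, and put
$$R=c^2-a(q+u)-b(r+v)+2(e_1\wedge e_8)^2 .$$
Every monomial satisfies (C1). The contribution $2e_1^2$ of $-au-bv$ to (C2) cancels that of the last term. The elements $a$, $b$ and $e_1\wedge e_8$ are central in $\fh$, and
$$[q+u,r+v]=2c,\qquad [q+u,c]=b,\qquad [r+v,c]=-a .$$
These relations give (C3). So $M(T,R)$ is a Ricci-flat symmetric space of signature $(4,4)$ whose holonomy is not abelian.
\end{proof}

\end{document}
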